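\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\bf proof:} }
\newcommand{\qed}{\ $\square$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathsf J}
\newcommand{\Op}{\mathsf O}
\newcommand{\Ho}{\mathsf H}
\newcommand{\T}{\mathsf T}
\newcommand{\bb}{\mathsf b}
\newcommand{\ww}{\mathsf w}
\newcommand{\td}{\tilde}
\newcommand{\la}{\lambda}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
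\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\sloppy

\begin{center}
{\large\bf Symplectic invariance of the topological expansion\\ of the Bethe ansatz}

\bigskip
{\bf Abstract}
\end{center}

Eynard and Marchal attached free energies to second order differential operators satisfying a Bethe ansatz. They conjectured an extension to every order, invariant under all transformations preserving $[y,x]=\hbar$. We prove this for non-degenerate Bethe ansatz solutions. We define free energies $\F^{(g)}$, $g\ge2$, on a class of operators that contains every nested Bethe ansatz with rational potentials and is stable under all automorphisms and anti-automorphisms of the Weyl algebra, and we show that they are invariant. An explicit correction is needed when a component of the curve is a hyperbola, and an example shows that it cannot be omitted. As an application we obtain the $x\leftrightarrow y$ duality of the Gaudin model in all genera.

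\section{Introduction}

Eynard and Marchal \cite{EM} carried the topological recursion of \cite{EO} over to a non-commutative spectral curve. This is an operator
\begin{equation}
\E=y^2-\tfrac14U(x),\qquad y=\hbar\,\partial_x,
\end{equation}
that annihilates a function $\psi=\prod_i(x-s_i)\,e^{-V(x)/2\hbar}$ with $V'$ rational. The $s_i$ are then Bethe roots, and the recursion yields symmetric correlators $W_n^{(g)}$ and free energies $F^{(g)}$. In section 5 of their article they conjectured that free energies can be defined so as to be invariant under every canonical transformation. Such a transformation changes the order of $\E$, so all orders must be treated at once.

The recursion has since been extended to non-polynomial solutions \cite{CEM}, and to higher orders for the $\beta$ two-matrix model \cite{BEMP} and for Toda field theory \cite{BE}. We know of no proof of the invariance in these settings. Already for commutative curves it holds only up to correction terms, see \cite{Ho}. For the Gaudin model, Mukhin, Tarasov and Varchenko \cite{MTV} showed that $x\leftrightarrow y$ matches solutions of two systems of Bethe equations. Tarasov and Varchenko \cite{TV} proved related integral identities for the pair $(\mathfrak{gl}_2,\mathfrak{gl}_2)$.

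\medskip
Here we prove the conjecture in the setting where it was made, that of a non-degenerate Bethe ansatz (theorem \ref{thmain}). The order and the rational potentials are arbitrary, and so is the automorphism or anti-automorphism. Our $\F^{(g)}$ are the free energies of the recursion, with two adjustments. We remove a multiple of $F^{(0)}$, through which $F^{(g)}$ depends on the additive constant in $V$. We also correct the contribution of components that are hyperbolas.

The method is to cut $\E$ into components and to attach to each of them an integral operator between two quantum Calogero--Moser systems. The main work is to show that this operator does not depend on the coordinates in which the component is written.

Several ingredients come from elsewhere. The correspondence between ideals of the Weyl algebra and Calogero--Moser spaces is due to Cannings and Holland, Wilson, and Berest and Wilson \cite{CH,W,BW}. The realization of the quantum system on equivariant functions of a matrix is the Hamiltonian reduction of \cite{EG}. Kernel functions and their link with B\"acklund transformations are studied in \cite{HR}. Calogero--Moser matrices enter the Bethe equations of \cite{BEMP}, and Gaiotto and Rap\v c\'ak \cite{GR} describe Coulomb gases through junctions of Calogero systems.

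\subsubsection*{Outline of the article}
\begin{itemize}
\item Section \ref{secrec} gives the recursion in any order and identifies it with a Laplace expansion.
\item Section \ref{seccurves} introduces the class of Bethe curves.
\item Section \ref{secinv} defines their free energies and states the invariance theorem.
\item Section \ref{secG} applies it to the Gaudin model.
\item Section \ref{secconcl} records what remains open.
\item The proofs are collected in the appendices.
\end{itemize}

\section{Bethe ansatz, kernel and correlators}\label{secrec}

\subsection{Formal integrals}

We set $\hbar=1$. The general case follows from $V\to V/\hbar$, $N\to N\hbar$. Put
\begin{equation}
N=\sqrt\beta-1/\sqrt\beta,\qquad k=\beta-1=N\sqrt\beta,
\end{equation}
and let $k\to\infty$. Since $N^{-2}=k^{-1}+k^{-2}$, a power series in $1/k$ is also a power series in $N^{-2}$.

An integral $\int Ae^{k\Phi}$ always means its Laplace expansion at a specified non-degenerate critical point of $\Phi$. These expansions obey change of variables, integration by parts and Fubini's theorem, and they are holomorphic in parameters.

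We write $Z\doteq Z'$ if $Z/Z'=c\,k^\nu e^{c'k}$ with constants $c\neq0$, $c'$, $\nu$. We denote by $[Z]$ the unique series $1+O(1/k)$ with $[Z]\doteq Z$. Likewise $[\Gamma]$ is the Stirling series
\begin{equation}\label{stirling}
\ln[\Gamma(wk+c)]=\sum_{j\ge1}\frac{(-1)^{j+1}B_{j+1}(c)}{j(j+1)(wk)^j}\qquad(w\ne0),
\end{equation}
and $[\Gamma(c)]=1$ for $w=0$. It satisfies $[\Gamma(u)][\Gamma(1-u)]=1$. We put
\[
\G(n)=\prod_{j=1}^n[\Gamma(j\beta)],\qquad
\Delta(\la)=\prod_{i<j}(\la_i-\la_j),\qquad
\Pi(\la,\mu)=\prod_{i,l}(\la_i-\mu_l).
\]

\subsection{Nested Bethe ansatz}

Let $U_1,\dots,U_r$ have rational derivatives, and let $V_a=U_{a+1}-U_a$. Let $q_0=q_r=1$, and let $q_1,\dots,q_{r-1}$ be monic polynomials with simple zeros. A zero $s$ of $q_a$ is a {\bf root of colour} $|s|=a$. We assume that roots of adjacent colours differ, and that no root is a pole of any $U_b'$.

Let $C$ be the Cartan matrix of type $A_{r-1}$, and $C_{ss'}=C_{|s||s'|}$. The {\bf Bethe equations} are
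\begin{equation}\label{bethe}
\sum_{s'\ne s}\frac{C_{ss'}}{s-s'}=V'_{|s|}(s).
\end{equation}
A solution is {\bf non-degenerate} if the following matrix is invertible:
\[
T_{ss}=V''_{|s|}(s)+\sum_{s'\neq s}\frac{C_{ss'}}{(s-s')^2},\qquad T_{ss'}=-\frac{C_{ss'}}{(s-s')^2}.
\]
To such a solution we attach an operator of order $r$ and an integral:
\begin{equation}\label{defD}
\mathcal D=\mathcal D_r\cdots\mathcal D_1,\qquad \mathcal D_a=y-U_a'-\frac{q_a'}{q_a}+\frac{q_{a-1}'}{q_{a-1}},
\end{equation}
\begin{equation}\label{ZB}
Z_B=\int\prod_{a=1}^{r-1}d\la^{(a)}\,\Delta(\la^{(a)})^{2\beta}\,e^{-k\sum_iV_a(\la^{(a)}_i)}\prod_{a=1}^{r-2}\Pi(\la^{(a)},\la^{(a+1)})^{-\beta}.
\end{equation}
The integral is expanded at the roots. The case of \cite{EM} is $r=2$, $U_2=-U_1=V/2$.

\subsection{The recursion}

Put $\omega_a=q_a'/q_a$, $\mathcal Y_a=V_a'-\sum_cC_{ac}\omega_c$, and
\[
\kappa_{b,s}(x_0)=\sum_{|s'|=b}\frac{(T^{-1})_{ss'}}{(x_0-s')^2},\qquad
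G_{ba}(x_0,x)=\frac{\delta_{ab}}{x-x_0}+\sum_s\frac{C_{a|s|}\,\kappa_{b,s}(x_0)}{x-s}.
\]
Near each root of colour $a$, the {\bf kernel} $K_{ba}(x_0,x)$ is any power series solution of
\begin{equation}\label{defK}
(-\mathcal Y_a-\partial_x)K_{ba}=G_{ba}.
\end{equation}

Write $x^a$ for the point $x$ with colour $a$, and $J=\{x_1^{a_1},\dots,x_n^{a_n}\}$. Starting from $W_1^{(0)}(x^a)=\omega_a(x)$, define
\begin{equation}\label{rec}
W_{n+1}^{(g)}(x_0^b,J)=\sum_a\sum_{|s|=a}\Res_{x\to s}K_{ba}(x_0,x)\,\mathcal Q_a(x),
\end{equation}
\begin{align*}
\mathcal Q_a={}&\sum_c(C_{ac}-\delta_{ac})\Big(W^{(g-1)}_{n+2}(x^a,x^c,J)+{\sum_{h,\,I\subset J}}'\,W^{(h)}(x^a,I)\,W^{(g-h)}(x^c,J\setminus I)\Big)\\
&+\sum_j\delta_{aa_j}\frac{W_n^{(g)}(x^a,J\setminus x_j^{a_j})}{(x-x_j)^2}.
\end{align*}
The prime excludes the terms containing $W_1^{(0)}$. For $r=2$ this is the recursion of \cite{EM}, written for their $\overline W_n^{(g)}$.

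\begin{theorem}\label{threc}
Equation \eqref{defK} has a power series solution at every root of colour $a$. Let $\varrho_a(x)=\sum_i1/(x-\la_i^{(a)})$. The cumulants of \eqref{ZB} are
\begin{equation}\label{cumul}
\beta^{n/2}\big\langle\varrho_{a_1}(x_1)\cdots\varrho_{a_n}(x_n)\big\rangle_c=\sum_gN^{2-2g-n}\,W_n^{(g)}(J).
\end{equation}
In particular the $W_n^{(g)}$ are symmetric, rational, and independent of the choice of kernel.
\end{theorem}
\pf in appendix \ref{apprec}.\qed

\subsection{Free energies}

Let $\ell$ be the number of roots, and write $\ln Z_B=-\frac\ell2\ln k+\sum_gN^{2-2g}F^{(g)}$. By \eqref{cumul},
\[
\delta F^{(g)}=-\sum_s\Res_{x\to s}W_1^{(g)}(x^{|s|})\,\delta V_{|s|}(x).
\]
For $r=2$ this is the variation formula of \cite{EM}. It determines their $F^{(g)}$ up to constants, which we fix by \eqref{ZB}. Expanding $k$ in powers of $N^{-2}$ gives
\begin{equation}\label{Fbar}
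\ln[Z_B]=\sum_{g\ge2}N^{2-2g}\bar F^{(g)},\qquad \bar F^{(g)}=F^{(g)}+(-1)^g\frac{(2g-2)!}{g!\,(g-1)!}\,F^{(0)}.
\end{equation}
Adding a constant to $V_a$ changes every $F^{(g)}$, but changes neither $\mathcal D$ nor $\bar F^{(g)}$. So it is $\bar F^{(g)}$ that can be an invariant of the curve.

\section{Bethe curves}\label{seccurves}

\subsection{Ideals and Calogero--Moser spaces}

Let $\A=\C[x][y]$, $y=\partial_x$, be the Weyl algebra. An automorphism is {\bf triangular} if it has the form $x\mapsto cx+c'$, $y\mapsto y/c+f(x)$. The group $\Aut\A$ is the free product of its affine and triangular subgroups, amalgamated along their intersection \cite{D,Al}. It is generated by the $\Ad e^{f(x)}$ and $\Ad e^{f(y)}$ with $f$ polynomial. We use the automorphism $\ww$ and the anti-automorphisms $*$ and $\bb=\ww\circ*$:
\[
\ww:(x,y)\mapsto(y,-x),\qquad *:(x,y)\mapsto(x,-y),\qquad \bb:(x,y)\mapsto(y,x).
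\]

The Calogero--Moser space $\mathcal C_m$ consists of the conjugacy classes $\xi$ of pairs of $m\times m$ matrices with $[X,Y]=1-ev$, where $e$ is a column and $v$ a row. An affine or triangular $\sigma$ acts on pairs by substituting $X,Y$ into $\sigma^{-1}(x),\sigma^{-1}(y)$. This defines an action of $\Aut\A$ that preserves $[X,Y]$.

Put $q(x)=\det(x-X)$. We call $\xi$ {\bf generic} if $q$ has simple zeros $\la_i$. Such a point has coordinates $\la_i$ and $p_i=Y_{ii}$, in a basis where $X$ is diagonal.

We quote the following from \cite{CH}, \cite{W} and \cite{BW}, up to renaming and transposing the matrices. Each $\xi$ determines a space $\M_\xi\subset\C(x)$, cut out by local spaces $\M_{\xi,s}\subset\C((t))$, $t=x-s$. It also determines the fractional right ideal
\[
R_\xi=\{D\in\C(x)[y]:\ D\cdot\C[x]\subset\M_\xi\}.
\]
\begin{itemize}
\item[(F1)] Every non-zero right ideal is $QR_\xi$ for a unique $\xi$, with $Q$ in the skew field of fractions of $\A$. The module $R_\xi$ is projective, $R_\xi\cdot1=\M_\xi$, and its dual is $R_\xi^\vee=\{D:D\cdot\M_\xi\subset\C[x]\}$.
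\item[(F2)] $\sigma(R_\xi)\cong R_{\sigma\xi}$ for every $\sigma\in\Aut\A$.
\item[(F3)] The valuations $\nu_0<\nu_1<\cdots$ occurring in $\M_{\xi,s}$ satisfy $\nu_j=j$ for large $j$, and $\sum_j(j-\nu_j)$ is the order of $q$ at $s$. If $q(s)\neq0$, then $\M_{\xi,s}=\C[[t]]$. If $\xi$ is generic, then $\M_{\xi,\la_i}=\C\,(t^{-1}+p_i)\oplus t\,\C[[t]]$.
\item[(F4)] (Shiota's lemma) For every $\xi$ there is a polynomial $f$ such that $(X+f(Y),Y)$ is generic. This condition on $f$ is Zariski open, so one $f$ works for finitely many $\xi$.
\end{itemize}

\subsection{Steps}

A {\bf step} is an inclusion $I\subset\td I$ of non-zero right ideals. Write $\td I=QR_{\td\xi}$ and $I=QLR_\xi$, with $\xi\in\mathcal C_m$ and $\td\xi\in\mathcal C_{\td m}$. Then $L\in\C(x)[y]$ is unique up to a constant. The zeros of $q$ and $\td q$ are denoted $\la_i$ and $\mu_l$.

\begin{definition}
A step is in {\bf Bethe form} if $\xi,\td\xi$ are generic and
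\begin{equation}\label{defL}
L=h\Big(y-U'-\frac{\td q'}{\td q}+\frac{q'}{q}\Big),
\end{equation}
where $h\ne0$ and $hU'$ are polynomials, and $h,q,\td q$ are pairwise coprime. Its {\bf equation} is $P=h(y-U')$. It is a {\bf line} if $\deg h=0$, and a {\bf hyperbola} if $\deg h=1$.
\end{definition}

\begin{lemma}\label{lemstep}
(i) For generic $\xi,\td\xi$ and $h,U$ as above, \eqref{defL} defines a step if and only if
\begin{equation}\label{mom}
\begin{aligned}
p_i&=U'(\la_i)+\sum_l\frac1{\la_i-\mu_l}-\sum_{j\ne i}\frac1{\la_i-\la_j},\\
\td p_l&=U'(\mu_l)+\frac{h'(\mu_l)}{h(\mu_l)}+\sum_{j\ne l}\frac1{\mu_l-\mu_j}-\sum_i\frac1{\mu_l-\la_i}.
\end{aligned}
\end{equation}
In that case $\td I/I\cong\A/P\A$.

(ii) If $\td I/I\cong\A/y\A$ (a {\bf horizontal} step), then $L=y-\td q'/\td q+q'/q$, and $L$ maps each $\M_{\xi,s}$ onto $\M_{\td\xi,s}$. If $\xi,\td\xi$ are generic, the step is in Bethe form.

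(iii) If $\td I/I\cong\A/(x-z)\A$ (a {\bf vertical} step), then $L=x-z$, and $q/\td q$ is a power of $x-z$.
\end{lemma}
\pf in appendix \ref{appstep}.\qed

\subsection{The class of curves}

\begin{definition}
A {\bf Bethe curve} is an element $\E\in\A$, together with a flag of right ideals
\[
\E\A=I_0\subset I_1\subset\dots\subset I_r=\A,
\]
such that each step $I_{a-1}\subset I_a$ is the image of a step in Bethe form under some $\sigma_a\in\Aut\A$. We call $\sigma_a$ a {\bf frame} for that step.
\end{definition}

The flag plays the role of the choice of $\psi$ in \cite{EM}. Each step may have its own frame, and the frames are not part of the data. An automorphism $\phi$ sends the curve to $\phi(\E)$ with the flag $\phi(I_a)$. An anti-automorphism sends it to $\phi(\E)$ with the flag $\phi(I_{r-a}^\vee\E)$.

\begin{proposition}\label{propclass}
(i) Bethe curves are stable under automorphisms and anti-automorphisms.

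(ii) Given a solution of \eqref{bethe}, define inductively $\hat U_a=U_a+\sum_{b<a}\ln h_b$, where $h_a$ is the denominator of $\hat U_a'$. Then $h_1\cdots h_r\,\mathcal D$ is a Bethe curve, whose steps are in Bethe form with data $(h_a,\hat U_a)$.

(iii) If every composition factor of $\A/\E\A$ has the form $\A/\sigma(y)\A$ with $\sigma\in\Aut\A$, then any composition series makes $\E$ a Bethe curve.
\end{proposition}
\pf in appendix \ref{appstep}.\qed

\section{Definition and invariance of the free energies}\label{secinv}

\subsection{Canonical transformations}

We use formal Fourier integral operators
\[
f\mapsto\int A(x',\theta,x)\,e^{k\Phi(x',\theta,x)}f(x)\,d\theta\,dx .
\]
Here $\Phi$ is a non-degenerate generating family for a germ of Lagrangian relation, and $A$ is a series in $1/k$ with non-zero leading term.

We recall the standard rules \cite{H}. After a suitable Gaussian transform, the kernel of such an operator becomes a function $Be^{kS}$, and this is how two operators are compared. Operators compose when their relations compose transversally. This is automatic if one relation is the graph of a canonical transformation. A relation $\doteq$ between two holomorphic families of operators holds everywhere if it holds on a dense set.

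Call $\xi$ {\bf cyclic} if $D(X)=\det(e,Xe,\dots,X^{m-1}e)\ne0$. Generic points are cyclic. The cyclic locus is the cotangent bundle of the space of polynomials $q$: the function $e^{kS(q)}$ sits at the points $Y=\partial_X(\ln D+S)$. At generic points this reads
\begin{equation}\label{momconv}
p_i=\partial_iS+\sum_{j\ne i}\frac1{\la_i-\la_j}.
\end{equation}
Transposes are taken at generic points, with respect to $\Delta^{2\beta}d\la$. With $\pi_{ij}$ exchanging $\la_i$ and $\la_j$, the Dunkl operators are
\[
\nabla_i=\partial_i+\beta\sum_{j\neq i}\frac{1-\pi_{ij}}{\la_i-\la_j}.
\]
The restriction of $\sum_i\nabla_i^j$ to symmetric functions is a differential operator $\mathcal H_j$.

\begin{proposition}\label{propJ}
Whenever $\xi$ and $\sigma\xi$ are cyclic, there is an operator $\J(\sigma)$ whose relation is the graph of $\sigma$ near $\xi$, with the following properties.

(i) $\J(\sigma\tau)\doteq\J(\sigma)\J(\tau)$.

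(ii) For triangular $\sigma$, $\J(\sigma)$ is an affine substitution followed by a multiplication. In particular $\J(\Ad e^{f(x)})=\prod_ie^{kf(\la_i)}$.

(iii) If $f=\sum_{j\geq1}f_jy^j$, then $\J_t=\J(\Ad e^{tf})$ satisfies $\partial_t\J_t=\sum_jf_jk^{1-j}\mathcal H_j\,\J_t$ at generic points.

(iv) ${}^t\mathcal H_j=(-1)^j\mathcal H_j$ and ${}^t\J(\sigma)\doteq\J(*\,\sigma^{-1}*)$.
\end{proposition}
\pf in appendix \ref{appJ}.\qed

\subsection{The operator of a step}

To a step in Bethe form that is not a hyperbola we attach
\begin{equation}\label{defO}
\Op f(\mu)=\prod_lh(\mu_l)^ke^{kU(\mu_l)}\int d\la\ \frac{\Delta(\la)^{2\beta}}{\Pi(\la,\mu)^{\beta}}\prod_ie^{-kU(\la_i)}\,f(\la).
\end{equation}
By \eqref{momconv}, its Lagrangian relation is exactly \eqref{mom}.

For a hyperbola, $U=S\ln(x-z)+{}$polynomial. In this case we make two changes in \eqref{defO}, which do not affect the relation. We replace the exponent $kS$ by $\gamma$, and we multiply by $[\Gamma_d(\gamma)]^{1/2}$. Here $d=m-\td m$ and
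\begin{equation}\label{corr}
\gamma=\beta S+\tfrac12,\qquad
\Gamma_d(\gamma)=\begin{cases}\prod_{j=0}^{d-1}\Gamma(\gamma-j\beta)&d\ge0,\\[2pt] \prod_{j=1}^{-d}\Gamma(\gamma+j\beta)^{-1}&d<0.\end{cases}
\end{equation}

\subsection{Invariance}

\begin{definition}
Choose frames $\sigma_a$ for a Bethe curve, and let $\Op_a$ be the operator of the $a$-th step in its frame. Since $\mathcal C_0$ is a point, the product
\begin{equation}\label{defZ}
Z(\E)=\Op_r\,\J(\sigma_r^{-1}\sigma_{r-1})\,\Op_{r-1}\cdots\J(\sigma_2^{-1}\sigma_1)\,\Op_1\cdot1
\end{equation}
is a finite dimensional integral with a distinguished critical point. The curve is {\bf non-degenerate} if this critical point is. We then define
\[
\ln[Z(\E)]=\sum_{g\ge2}N^{2-2g}\,\F^{(g)}(\E).
\]
\end{definition}

\begin{theorem}\label{thmain}
(i) Non-degeneracy and the numbers $\F^{(g)}(\E)$ do not depend on the frames.

(ii) Let $\E$ be a non-degenerate Bethe curve, and let $\phi$ be any automorphism or anti-automorphism of $\A$. Then $\phi(\E)$ is non-degenerate and
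\begin{equation}
\boxed{\ \F^{(g)}(\phi(\E))=\F^{(g)}(\E)\qquad\text{for all }g\ge2.\ }
\end{equation}

(iii) The curve $h_1\cdots h_r\mathcal D$ of a nested Bethe ansatz is non-degenerate if and only if $\det T\ne0$. If no step is a hyperbola, its $\F^{(g)}$ are the free energies $\bar F^{(g)}$ of the recursion \eqref{rec}. In general, $Z(\E)$ is $Z_B$ with the correction \eqref{corr} for each hyperbola.
\end{theorem}
\pf in appendix \ref{appmain}, using appendices \ref{applines} and \ref{apphyp}.\qed

\begin{remark}\rm
In particular, two nested Bethe ansatz curves without hyperbolas that are related by a canonical transformation have the same $\bar F^{(g)}$. For example, take all $U_a$ quadratic. A generic element of $SL_2(\C)$ gives another curve of this kind, with different potentials and different roots.
\end{remark}

\subsection{The correction is necessary}

Let $\theta=xy$, let $S_1,S_2$ be generic, and put $c=S_1-S_2+1$. Consider
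\begin{align*}
\E&=(\theta-S_1)(\theta-S_2)-x(\theta-S_1-1),\\
\bb(\E)&=(\theta-S_1)(\theta-S_2)-(\theta-S_1-1)y .
\end{align*}
They annihilate $x^{S_1}(x-c)$ and $(x-1)^{S_2-1}\big(x-\frac{S_1+1}c\big)$ respectively. Both come from a Bethe ansatz with $r=2$ and one root. The potentials $V_1$ are $x-c\ln x$ and $(S_1+1)\ln x-S_2\ln(x-1)$. So the two integrals $Z_B$ are a Gamma and a Beta function, and \eqref{stirling} gives
\[
\bar F^{(2)}(\E)=\frac1{12c},\qquad \bar F^{(2)}(\bb(\E))=\frac1{12}\Big(\frac1{S_2}-\frac1{S_1+1}+\frac{13}{c}\Big).
\]
Thus the uncorrected free energies are not invariant. With \eqref{corr} and $\gamma_i=\beta S_i+\frac12$, both curves give
\[
[Z]=[\Gamma(\gamma_1-\gamma_2+\beta)]\,[\Gamma(\gamma_2)]^{1/2}\,[\Gamma(\gamma_1+\beta)]^{-1/2}.
\]

\section{Application: duality of the Gaudin model}\label{secG}

Take distinct $\alpha_1,\dots,\alpha_r$, distinct $z_1,\dots,z_M$, and integers $n_j\ge0$. Put $U_a=\alpha_ax$, and replace $q_r=1$ by $q_r=\prod_j(x-z_j)^{n_j}$. The Bethe equations are \eqref{bethe} with $\ln q_r$ added to $V_{r-1}$. To a non-degenerate solution with $\ell$ roots we attach
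\[
\E=\prod_j(x-z_j)\ \mathcal D_r\cdots\mathcal D_1,\qquad
\mathcal Z=[\Gamma(\beta)]^{\ell}\ \prod_j\G(n_j)\ [Z_G].
\]
Here $Z_G$ is \eqref{ZB} with $V_a=(\alpha_{a+1}-\alpha_a)x$ and the extra factor $\prod_iq_r(\la_i^{(r-1)})^{-\beta}$. It is obtained from the recursion by giving $\ln q_r$ the coefficient $1+1/k$ and re-expanding.

\begin{theorem}\label{thG}
Suppose that $\bb(\E)$ is, up to a constant, the operator of a second non-degenerate solution, with exponents $z_M,\dots,z_1$ and points $\alpha_r,\dots,\alpha_1$. Then the two solutions have the same series $\mathcal Z$.
\end{theorem}
\pf in appendix \ref{appG}.\qed

Such pairs are produced by the bispectral correspondence of \cite{MTV}. The two operators have orders $r$ and $M$, and the two integrals have different dimensions in general.

\section{Conclusion}\label{secconcl}

The free energies of \cite{EM}, reduced as in \eqref{Fbar} and corrected as in \eqref{corr}, extend to symplectic invariants of non-commutative curves of any order.

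We keep the two standing assumptions of \cite{EM}: a Bethe ansatz with finitely many roots, and an invertible Hessian. We prove nothing for operators with infinitely many roots, such as those of \cite{CEM}. We also leave aside $g=0,1$, since $F^{(0)}$ and $F^{(1)}$ already change under the scaling $(x,y)\to(cx,y/c)$. When the steps have no common frame, $\F^{(g)}$ is given by the integral \eqref{defZ}. It would be interesting to have a residue recursion in that case too, along the lines of \cite{BEMP}.

\appendix

\section{Appendix: Proof of theorem \ref{threc}}\label{apprec}

{\bf The kernel.} Let $s$ have colour $a$, and $t=x-s$. By \eqref{bethe}, $-\mathcal Y_a=2/t-T_{ss}t+O(t^2)$. Put $K_{ba}=\sum_jK_jt^j$. The coefficient of $t^{j-1}$ in \eqref{defK} expresses $(2-j)K_j$ through lower coefficients. For $j=0$ it gives $K_0=\kappa_{b,s}$. The only obstruction is at $j=2$, where we need
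\[
\sum_{s'}T_{ss'}\kappa_{b,s'}=\frac{\delta_{ab}}{(x_0-s)^2}.
\]
This holds by definition of $\kappa$.

\medskip
{\bf An inversion formula.} Let $f=(f_a)$ be rational functions vanishing at infinity, such that $f_a$ has poles only at roots of colour $a$. Put
\[
(\mathcal Lf)_a=(-\mathcal Y_a+\partial_x)f_a-\omega_a(f_{a-1}+f_{a+1}),\qquad f_0=f_r=0.
\]
Integration by parts gives
\[
\sum_{|s|=a}\Res_{x\to s}K_{ba}(\mathcal Lf)_a=\sum_{|s|=a}\Res_{x\to s}G_{ba}f_a-\sum_{|s|=a}\kappa_{b,s}\,(f_{a-1}+f_{a+1})(s).
\]
Moving the contour, the first term on the right equals $-\delta_{ab}f_b(x_0)+\sum_{|s|=a\pm1}\kappa_{b,s}f_a(s)$. The terms in $\kappa$ cancel in the sum over $a$, so
\begin{equation}\label{inv}
f_b(x_0)=-\sum_a\sum_{|s|=a}\Res_{x\to s}K_{ba}(\mathcal Lf)_a .
\end{equation}

{\bf Loop equations.} An $n$-point cumulant is $O(k^{1-n})$, and $N^{n-2}\beta^{n/2}=k^{n-2}\beta$. So the left side of \eqref{cumul} has an expansion of the stated form, which we now take as the definition of $W_n^{(g)}$. The coefficients are rational, vanish at infinity, and have poles only at roots of the corresponding colour. The leading one is $W_1^{(0)}=\omega_a$.

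Let $\Xi=\prod_j\varrho_{a_j}(x_j)$. Integrate by parts along the vector field $\sum_i(x-\la_i^{(a)})^{-1}\partial/\partial\la_i^{(a)}$. We find that
\[
\Big\langle\Big(\beta\varrho_a(\varrho_a-\varrho_{a-1}-\varrho_{a+1})+k\varrho_a'-kV_a'\varrho_a\Big)(x)\ \Xi\Big\rangle
+\sum_j\frac{\delta_{aa_j}}{(x-x_j)^2}\Big\langle\varrho_a(x)\,\frac{\Xi}{\varrho_{a_j}(x_j)}\Big\rangle
\]
has no pole at the roots of colour $a$. Indeed, the omitted terms are divided differences of functions holomorphic there.

Pass to cumulants and expand in $N$, using $k/\sqrt\beta=N$. For $f_a=W_{n+1}^{(g)}(x^a,J)$ and $(g,n)\neq(0,0)$, this says that $(\mathcal Lf)_a+\mathcal Q_a$ is regular at those roots. Now \eqref{inv} gives \eqref{rec}.\qed

\section{Appendix: Proofs of lemma \ref{lemstep} and proposition \ref{propclass}}\label{appstep}

By (F1) and the dual basis lemma, $R_\xi\otimes_\A\C[[t]]=\M_{\xi,s}$. Hence the kernel and cokernel of $L:\M_{\xi,s}\to\M_{\td\xi,s}$ are ${\rm Tor}_1$ and ${\rm Tor}_0$ of $\td I/I$ with $\C[[t]]$. If $\td I/I\cong\A/P\A$, they are therefore the kernel and cokernel of $P$ on $\C[[t]]$. The order of $L$ is the rank of $\td I/I$ over $\C(x)$.

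\subsection{Proof of the lemma}

(i) We need $L\M_{\xi,s}\subset\M_{\td\xi,s}$ for all $s$. This is a condition only at the zeros of $q\td q$. At $\la_i$ it says that $L(t^{-1}+p_i)$ is regular. At $\mu_l$ it says that $L\cdot1$ is a multiple of $t^{-1}+\td p_l$ modulo $t$. These are the equations \eqref{mom}. At all these points $L$ is then onto, with a one-dimensional kernel.

Away from the zeros of $q\td q$, conjugation by $\td q/q$ identifies $\td I/I$ with $\A/P\A$. Near such a zero $s$, the composition factors of $\td I/I$ are one smooth module of rank one and some copies of $\A/t\A$. They contribute $+1$ and $-1$ respectively to the index of $L$, which is $1$. So there is no copy of $\A/t\A$. Both modules are thus smooth at $s$, and the isomorphism extends across $s$.

(ii) Here $L$ has order one. At every $s$ it is onto, with kernel spanned by some $\varphi$ of valuation $n$. Write $L=g\,(y-\varphi'/\varphi)$, where $g$ has valuation $\epsilon$ at $s$. The valuations in the image are the $\nu_j-1+\epsilon$ with $\nu_j\ne n$.

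By (F3), $\epsilon=0$, and $\sum(j-\nu_j)$ increases by exactly $n$. So $g$ is constant and $\varphi'/\varphi-\td q'/\td q+q'/q$ is a polynomial. This polynomial vanishes, because $\td I/I$ is trivial over $\C(x)$.

Suppose that $\xi,\td\xi$ are generic and $q(s)=\td q(s)=0$. Then $n=0$. But $0$ is not a valuation of $\M_{\xi,s}$. So $q$ and $\td q$ are coprime.

(iii) Here $L$ is a rational function. Its cokernel has dimension one at $z$ and zero elsewhere. Both claims follow from (F3).\qed

\subsection{Proof of the proposition}

(i) Stability under automorphisms is built into the definition, so it suffices to treat $*$. For generic $\xi$, (F1) and (F3) give $(R_\xi^\vee)^*=R_{\xi^*}$, where $\xi^*$ has coordinates $(\la,-p)$. Thus $*$ sends a step in Bethe form to the step from $\td\xi^*$ to $\xi^*$ with operator $L^*$. This is again in Bethe form, with
\begin{equation}\label{adj}
(h,U)\mapsto(h,\,-U-\ln h).
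\end{equation}
A frame $\sigma$ becomes $*\sigma*$.

(ii) Let $L_a$ be \eqref{defL} with data $h_a,\hat U_a,q_{a-1},q_a$. For a root of colour $a$, \eqref{mom} gives one momentum from step $a$ and one from step $a+1$. They agree exactly when \eqref{bethe} holds. So we obtain points $\xi_a$ with $L_aR_{\xi_{a-1}}\subset R_{\xi_a}$. Take $I_a=L_r\cdots L_{a+1}R_{\xi_a}$. Moving the $h_a$ to the left gives $L_r\cdots L_1=h_1\cdots h_r\mathcal D$.

(iii) Apply $\sigma^{-1}$ to make the step horizontal. By (F4), an automorphism fixing $y$ makes both ends generic. Then use lemma \ref{lemstep}(ii).\qed

\section{Appendix: Proof of proposition \ref{propJ}}\label{appJ}

We first define operators $\rho(\sigma)$ on formal distributions in the matrix $X$, with $Y$ represented by $k^{-1}\partial_X$. For affine $\sigma$, take the Gaussian integral operator quantizing it. For triangular $\sigma$, take an affine substitution followed by multiplication by $e^{k\Tr f(X)}$.

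On each subgroup, $\rho(\sigma\tau)\doteq\rho(\sigma)\rho(\tau)$, since Gaussian integrals have no corrections in $1/k$. The two definitions agree on the intersection. By the amalgamated product structure, $\rho$ extends to all of $\Aut\A$ with the same property. It commutes with conjugation of $X$.

Fix $e$, and let $GL_{m,e}$ be its stabilizer. This group acts freely on $\{D\ne0\}$, with quotient the space of polynomials $q$. It multiplies $D$ by the determinant. Hence
\[
\iota f=D(X)^kf(q)
\]
identifies formal distributions at a cyclic point $\xi$ with those at $(X,Y)$ that transform by $\det^k$ under the Lie algebra of $GL_{m,e}$. The inverse is restriction to a slice.

The point $\sigma(X,Y)$ has the same vector $e$, and $\rho(\sigma)$ preserves the transformation law. We can therefore put
\[
\J(\sigma)=\iota^{-1}\rho(\sigma)\,\iota .
\]
Its relation is the reduction of the graph of $\sigma$. Properties (i) and (ii) are clear.

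(iii) We have $\rho(\Ad e^{tf(y)})=e^{tk\Tr f(\partial_X/k)}$. So we need $\Tr\partial_X^j\circ\iota=\iota\circ\mathcal H_j$, which is known \cite{EG}. We recall why. For $j=2$, the radial part of the Laplacian on these functions is
\[
\Delta^{-1}\Big(\sum_i\partial_i^2-\sum_{i\ne l}\frac{k(k+1)}{(\la_i-\la_l)^2}\Big)\Delta=\Delta^k\,\mathcal H_2\,\Delta^{-k}.
\]
The general case follows from the identities
\[
j!\,\Tr\partial_X^j=({\rm ad}\tfrac12\Tr\partial_X^2)^j\Tr X^j,\qquad j!\,\mathcal H_j=({\rm ad}\tfrac12\mathcal H_2)^j\sum_i\la_i^j .
\]

(iv) The last identity and ${}^t\mathcal H_2=\mathcal H_2$ give ${}^t\mathcal H_j=(-1)^j\mathcal H_j$. The formula for ${}^t\J$ holds for $\Ad e^{f(x)}$ by (ii). It holds for $\Ad e^{f(y)}$ by (iii), along a path in $t$ that avoids the finitely many non-generic points.

Write any $\sigma$ as a word in these generators. For generic values of the coefficients of the word, all intermediate points are generic, and (i) gives the formula. It extends to all values by continuity.\qed

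\section{Appendix: Lines}\label{applines}

Let $\Ho$ be the operator \eqref{defO} with $h=1$ and $U=0$.

\begin{lemma}\label{lemH}
Suppose that $\sigma(y)\in\C y$, and that a horizontal step and its image under $\sigma$ have generic ends. Then $\J(\sigma)\Ho\doteq\Ho\,\J(\sigma)$.
\end{lemma}

\pf Let $\mathcal K=\Pi(\la,\mu)^{-\beta}$ and $r_{il}=1/(\la_i-\mu_l)$. Let $\td\nabla_l$ be the Dunkl operators in $\mu$. Then
\[
\nabla_i\mathcal K=-\beta\sum_lr_{il}\mathcal K,\qquad\td\nabla_l\mathcal K=\beta\sum_ir_{il}\mathcal K,
\]
and a direct computation gives
\[
\nabla_i(r_{il}\mathcal K)=-r_{il}\Big(r_{il}+\beta\sum_{l'}r_{il'}+\beta\sum_{i'\ne i}r_{i'l}\Big)\mathcal K=-\td\nabla_l(r_{il}\mathcal K).
\]
Hence, for $j\ge1$,
\[
\sum_i\nabla_i^j\mathcal K=-\beta\sum_{i,l}(-\td\nabla_l)^{j-1}(r_{il}\mathcal K)=\sum_l(-\td\nabla_l)^j\mathcal K .
\]
This is the kernel function identity, cf.\ \cite{HR}. With proposition \ref{propJ}(iv) it gives $\mathcal H_j\Ho=\Ho\,\mathcal H_j$.

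The centralizer of $y$ is $\C[y]$, so $\sigma$ is a scaling composed with some $\Ad e^{f(y)}$. Scalings are covered by the homogeneity of $\Ho$.

Let $\sigma_t=\Ad e^{tf(y)}$. Join $0$ to $1$ by a path along which both ends of the transformed step stay generic. By lemma \ref{lemstep}, these ends stay on the relation of $\Ho$. By proposition \ref{propJ}(iii), $\J(\sigma_t)^{-1}\Ho\,\J(\sigma_t)$ has zero derivative along the path.\qed

Now take any step with cyclic ends and quotient $\A/P\A$, where $P=\sigma(y)$. By (F4) we may choose $\sigma$ so that both ends are generic in that frame. By lemma \ref{lemH}, the operator
\[
\Op_P=\J(\sigma)\,\Ho\,\J(\sigma)^{-1}
\]
does not depend on this choice, up to $\doteq$. It is holomorphic in the step.

\begin{lemma}\label{lemV}
In both cases below, every point $(\xi,\td\xi)$ of the relation of the displayed operator is a step of the stated type.

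(i) Horizontal steps. Let the $\la_i$ be distinct and $\td q(\la_i)\ne0$, where $\td q$ may have multiple zeros. Then
\[
\Op_yf(\td q)\doteq\int d\la\,\Delta(\la)^{2\beta}\prod_i\td q(\la_i)^{-\beta}f(\la).
\]

(ii) Vertical steps. Let $n=m-\td m\ge0$ and $\td q(z)\neq0$. Then
\begin{equation}\label{vert}
\Op_{x-z}f(\td q)\doteq[\Gamma(\beta)]^{-m}\,\G(n)\ \td q(z)^{k+n\beta}\,f\big((x-z)^n\td q\big).
\end{equation}
\end{lemma}

\pf First, the pairs $(\xi,\td\xi)$ joined by a horizontal step form a closed set. Indeed, by (F4) we may assume that a limit pair is generic. The nearby pairs satisfy \eqref{mom} with bounded momenta. So no $\la_i$ approaches a $\mu_l$, and \eqref{mom} holds in the limit. By (F2), the same is true for vertical steps.

By density it now suffices to treat distinct $\mu_l$. This proves (i).

For (ii), consider the line $P_\tau=x-z-\tau^2y$. Its operator is \eqref{defO} with $h=1$ and $U=(x-z)^2/2\tau^2$. Substitute
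\[
\la_l=\mu_l+\frac{\tau^2\eta_l}{\mu_l-z}\quad(l\le\td m),\qquad \la_{\td m+j}=z+\tau\zeta_j\quad(j\le n).
\]
Up to a constant power of $\tau$, the phase and amplitude are holomorphic at $\tau=0$. There the operator becomes
\[
\Big(\int\eta^{-\beta}e^{-k\eta}d\eta\Big)^{\td m}\int\Delta(\zeta)^{2\beta}e^{-k\sum\zeta_j^2/2}d\zeta\ \times\ \prod_l(\mu_l-z)^{k+n\beta}\,f\big((x-z)^n\td q\big).
\]
We expand at $\eta_l=-1$, with the $\zeta_j$ at the zeros of the Hermite polynomial. This critical point is non-degenerate, so it persists for small $\tau$.

Hankel's integral gives $[\Gamma(\beta)]^{-1}$ for each $\eta_l$. Mehta's integral \cite{Me} is proportional to $\prod_{j=1}^n\Gamma(1+j\beta)/\Gamma(1+\beta)$, and gives $[\Gamma(\beta)]^{-n}\G(n)$. So the operator at $\tau=0$ is the right side of \eqref{vert}.

Each point of its relation is thus a limit of steps with equation $P_\tau$. We have $P_\tau=\sigma_\tau(x-z)$ for a shear $\sigma_\tau\to1$, so the limit is a vertical step. Finally, $\Op_{P_\tau}\doteq\J(\sigma_\tau)\Op_{x-z}\J(\sigma_\tau)^{-1}$ is also holomorphic at $\tau=0$. Letting $\tau\to0$ gives \eqref{vert}.\qed

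\section{Appendix: Hyperbolas}\label{apphyp}

For $P=xy-S$ and an exponent $\gamma=\beta S+c$, put
\[
\T_\gamma f(\mu)=\prod_l\mu_l^{\gamma+k}\int d\la\ \frac{\Delta(\la)^{2\beta}}{\Pi(\la,\mu)^\beta}\prod_i\la_i^{-\gamma}f(\la).
\]
Call a pair of points {\bf admissible} if the $\la_i,\mu_l$ are all distinct and non-zero. Transposition exchanges $m$ and $\td m$, and
\begin{equation}\label{transT}
{}^t\T_\gamma\doteq\T_{-\gamma-k},\qquad[\Gamma_{-d}(-\gamma-k)]=[\Gamma_d(\gamma)].
\end{equation}
For an operator $\Op$, write $\Op^\bb=\J(\ww)\,{}^t\Op\,\J(\ww)^{-1}$.

\begin{lemma}\label{lemhyp}
Let $(\xi,\td\xi)$ satisfy \eqref{mom} for $P=xy-S$. Suppose that this pair and its image under $\bb$ are admissible. Then the image satisfies \eqref{mom} for $xy-(S-d)$. Moreover, for every constant $c$,
\begin{equation}\label{hypid}
[\Gamma_d(\gamma)]\ \T_\gamma^{\,\bb}\doteq\T_{\gamma-d\beta},\qquad\gamma=\beta S+c .
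\end{equation}
\end{lemma}

\pf {\bf Integer $S$.} Consider a horizontal step followed by a vertical step at $0$. Let the ends be admissible, and let the middle point have size $\td m+n$.

By lemma \ref{lemstep}, $n\ge0$ and the composite step is in Bethe form with $S=n$. The whole chain is determined by $n,\la,\mu$. By lemma \ref{lemV}, such a chain exists for all admissible $\la,\mu$, and its operator is
\[
\Op_x\Op_y\doteq[\Gamma(\beta)]^{-\td m-n}\,\G(n)\ \T_{\beta n}.
\]

The image of the chain under $\bb$ is again a horizontal step followed by a vertical step at $0$. Its middle point has the same size, so $n$ is replaced by $n-d$. By lemma \ref{lemH}, proposition \ref{propJ} and ${}^t\Ho\doteq\Ho$, its operator is $(\Op_x\Op_y)^\bb$. Since $\G(n)/\G(n-d)=[\Gamma_d(\beta n)]$, the lemma holds for $c=0$ and all large integers $S$.

\medskip
{\bf Any $S$, with $c=0$.} The triples $(S,\la,\mu)$ satisfying the hypothesis form a Zariski open set $\mathcal V$ in an affine space. Those with $S$ a large integer are Zariski dense in $\mathcal V$, and in every finite cover of it. The first claim of the lemma is an algebraic condition, so it holds on $\mathcal V$.

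Hence the kernels of $\T_{\beta S}^{\,\bb}$ and $\T_{\beta(S-d)}$ are functions, with a ratio
\[
\mathcal R=k^\nu\exp\big(kr_0+r_1+r_2/k+\cdots\big).
\]
All phases involved have rational derivatives, and their critical points are algebraic in $(S,\la,\mu)$. So the $r_j$ with $j\ge2$ are algebraic functions on $\mathcal V$. So are the derivatives of $r_0$ and $r_1$ at fixed $S$.

By density, $\mathcal R$ depends only on $S$ and $k$, and $[\mathcal R]=[\Gamma_d(\beta S)]^{-1}$. Since $r_2$ is regular on $\mathcal V$, \eqref{stirling} also shows that no factor of $\Gamma_d$ has $w=0$ there.

\medskip
{\bf Any $c$.} Let $\hat\Gamma_d$ be $\Gamma_d$ with each $\Gamma(u)$ replaced by the full Stirling expansion of $k^{-u}\Gamma(u)$. We have shown that
\[
\mathcal R\,\hat\Gamma_d(\beta S)=k^{\nu'}e^{\beta\varphi_0(S)+\varphi_1(S)}
\]
exactly, for some functions $\varphi_0,\varphi_1$. We pass to $\gamma=\beta S+c$ by substituting $S+c/\beta$ for $S$ and expanding. So \eqref{hypid} holds for a given $c$ if and only if $\beta\varphi_0(S+c/\beta)+\varphi_1(S+c/\beta)$ contains no negative power of $\beta$.

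Now transpose the identity for $c=0$, using \eqref{transT}. By proposition \ref{propJ}(iv), transposition commutes with $\Op\mapsto\Op^\bb$ up to $(x,y)\mapsto(-x,-y)$, which preserves $\T_\gamma$. Since $-\beta S-k=\beta(-S-1)+1$, we obtain \eqref{hypid} for $c=1$. The coefficients of $\beta^{-1}$ and $\beta^{-2}$ then give
\[
\tfrac12\varphi_0''+\varphi_1'=0,\qquad\tfrac16\varphi_0'''+\tfrac12\varphi_1''=0 .
\]
Hence $\varphi_0'''=0$.

The $S$-derivative of each phase is the logarithm of an algebraic function, so $e^{\varphi_0'}$ is algebraic. This forces $\varphi_0''=0$, and then $\varphi_1'=0$. Therefore \eqref{hypid} holds for every $c$.\qed

Let $\Op_S=[\Gamma_d(\gamma)]^{1/2}\T_\gamma$ with $\gamma=\beta S+\frac12$. This is the operator of the step. We have $-\gamma-k=\beta(-S-1)+\frac12$ and $\Gamma_{-d}(\gamma-d\beta)=1/\Gamma_d(\gamma)$. So \eqref{transT} and \eqref{hypid} give
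\begin{equation}\label{hypcov}
{}^t\Op_S\doteq\Op_{-S-1},\qquad\Op_S^{\,\bb}\doteq\Op_{S-d},\qquad\J(\ww)\,\Op_S\,\J(\ww)^{-1}\doteq\Op_{d-S-1}.
\end{equation}

\section{Appendix: Proof of theorem \ref{thmain}}\label{appmain}

\subsection{The frames of a step}

A triangular automorphism sends a step in Bethe form to a step in Bethe form, with the same $\deg h$. So a frame may always be multiplied on the right by a triangular element.

\begin{lemma}\label{lemframes}
Let a step have two frames $\sigma_1,\sigma_2$, with equations $P_1,P_2$. After triangular changes of both frames, one of the following holds:

(a) $\sigma_1=\sigma_2$;

(b) $P_1=P_2=y$, and $\sigma_1^{-1}\sigma_2(y)\in\C y$;

(c) $P_i=xy-S_i$, and $\sigma_1=\sigma_2\ww$.
\end{lemma}

\pf Put $P=\sigma_1(P_1)$ and $P'=\sigma_2(P_2)$. By lemma \ref{lemstep}(i), $\A/P\A\cong\A/P'\A$. For a coordinate $u=\sigma(x)$, let $d_u$ be the rank of this module over $\C(u)$. It equals the order of $P$, and also of $P'$, as a differential operator in the variable $u$.

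\medskip
Suppose that $P_1$ is a line, so that we may take $P_1=y$. Then $u=P$ is a coordinate with $d_u=0$. Hence $P'\in\C[P]$. The module is simple and $P$ acts locally nilpotently on it, so $P'$ is a multiple of $P$.

Thus ${\rm ad}\,P_2$ is locally nilpotent. Applying its powers to $x$ shows that $h_2$ is constant. This is case (b). From now on neither $P_i$ is a line.

\medskip
If $\sigma_2^{-1}\sigma_1$ is triangular, we are in case (a). Otherwise write
\[
\sigma_2^{-1}\sigma_1=t_0\,\ww\,t_1\,\ww\cdots\ww\,t_n,\qquad n\ge1,
\]
with all $t_i$ triangular and $t_1,\dots,t_{n-1}$ not affine. Put $u_0=\sigma_2(x)$ and $u_i=\sigma_2t_0\ww\cdots t_{i-1}\ww(x)$. Consecutive $u_i$ have a non-zero constant commutator, and
\[
u_{i+1}=c_iu_{i-1}+f_i(u_i),\qquad\epsilon_i=\deg f_i\ge2 .
\]
Write $d_i=d_{u_i}$, so that $d_0=d_n=1$. We claim that
\begin{equation}\label{convex}
d_{i-1}+d_{i+1}\ge\epsilon_id_i\ge2d_i .
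\end{equation}

Give $u_i$ weight $1$ and $u_{i-1}$ weight $\epsilon=\epsilon_i$. The leading form of $P$ is a multiple of a commutative polynomial
\[
u_i^\alpha\prod_{j=1}^l(u_{i-1}-b_ju_i^\epsilon).
\]
Its weight $\alpha+\epsilon l$ is at least $\epsilon d_i$, because $d_i$ is the degree of $P$ in $u_{i-1}$. Its degree in $u_i$ gives $d_{i-1}\ge\alpha+\epsilon\,\#\{j:b_j\ne0\}$. In the variables $(u_i,u_{i+1})$, all the $b_j$ are shifted by the same non-zero constant, and the same bound applies to $d_{i+1}$. Each $j$ is counted at least once, which proves \eqref{convex}.

By convexity, all $d_i\le1$. So $P'$ has degree at most one in each of $u_0$ and $u_1$. As it is not a line, it is a multiple of $(u_0-z)(u_1-\alpha)-S$. If $n\ge2$, this would give $d_2=\epsilon_1+1>1$. Hence $n=1$.

Absorb $t_0$ and $t_1$ into the frames. Both equations are now of the form $(x-z)(y-\alpha)-S$. The constants $z,\alpha$ are the singular points of the module over the two coordinate lines. So one translation removes them from both equations. This is case (c).\qed

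\subsection{End of the proof}

(i) Replace one frame $\sigma_a$ by $\sigma_a'$, and let $\tau=\sigma_a'^{-1}\sigma_a$. We claim that the new operator is
\[
\Op_a'\doteq\J(\tau)\,\Op_a\,\J(\tau)^{-1}.
\]
For triangular $\tau$ this follows from \eqref{defO}, \eqref{corr} and proposition \ref{propJ}(ii). So only cases (b) and (c) of lemma \ref{lemframes} remain.

Case (b) is lemma \ref{lemH}. Case (c) is \eqref{hypcov}. Indeed, if $m+\td m>0$, then \eqref{mom} determines $S_2$ from the two ends, so $S_2=d-S_1-1$ by lemma \ref{lemhyp}. If $m=\td m=0$, both operators are $1$.

By proposition \ref{propJ}(i), the factors $\J(\tau)^{\pm1}$ are absorbed in \eqref{defZ}. Non-degeneracy means that the Lagrangian relations compose transversally. This is unaffected by a canonical change of the intermediate points.

\medskip
(ii) For an automorphism $\phi$, use the frames $\phi\sigma_a$ for $\phi(\E)$. The expression \eqref{defZ} is then unchanged, and by (i) any other frames give the same $[Z]$.

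It remains to treat $*$. Use the frames $*\sigma_a*$ in reverse order. By \eqref{adj} and \eqref{defO}, or by \eqref{hypcov} for a hyperbola, the operator of each step is replaced by its transpose. By proposition \ref{propJ}(iv), so is each factor $\J$. Hence $Z(\E^*)\doteq Z(\E)$.

\medskip
(iii) Take all $\sigma_a=1$. The variables of colour $a$ receive the factor $h_a^k\,e^{k\hat U_a}e^{-k\hat U_{a+1}}=e^{-kV_a}$. So \eqref{defZ} is \eqref{ZB}, apart from the corrections \eqref{corr}, and its Hessian is $-T$. Conclude with \eqref{Fbar} and theorem \ref{threc}.\qed

\section{Appendix: Proof of theorem \ref{thG}}\label{appG}

The Bethe roots define generic points $\xi_1,\dots,\xi_{r-1}$ through \eqref{mom}. Lemma \ref{lemV}(i), conjugated by $e^{\alpha_rx}$, gives a step to a cyclic point $\xi_r$ with polynomial $q_r$. Lemma \ref{lemV}(ii) then gives vertical steps at $z_1,\dots,z_M$. They remove the factors $(x-z_j)^{n_j}$ one at a time, and end in $\mathcal C_0$.

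By lemma \ref{lemstep}, the product of the operators $L$ of these steps is $\E$. So $\E$ is a Bethe curve, with composition factors $\A/P\A$ for
\[
P=y-\alpha_1,\ \dots,\ y-\alpha_r,\ x-z_1,\ \dots,\ x-z_M .
\]

Let $m_a$ be the size of $\xi_a$. By lemma \ref{lemV}, the vertical steps evaluate the last variables at $q_r$. The curve is therefore non-degenerate, and
\[
[Z(\E)]=[Z_G]\ \prod_j\G(n_j)\ [\Gamma(\beta)]^{-(m_r+\dots+m_{r+M-1})}.
\]
Equivalently,
\[
\mathcal Z=[Z(\E)]\ [\Gamma(\beta)]^{m_1+\dots+m_{r+M-1}}.
\]

The image of this flag under $\bb$ has the factors $y-z_M,\dots,y-z_1,x-\alpha_r,\dots,x-\alpha_1$. These are pairwise non-isomorphic simple modules, so there is only one composition series with the factors in this order. It is thus the flag built from the second solution.

Theorem \ref{thmain}(ii) gives $[Z(\bb(\E))]=[Z(\E)]$. The sizes $m_a$ are merely reversed, so their sum is unchanged. Hence the two series $\mathcal Z$ agree.\qed

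\begin{thebibliography}{99}
\bibitem{Al} J. Alev, Action de groupes sur $A_1(\C)$, Lecture Notes in Math. 1197 (1986).
\bibitem{BE} R. Belliard, B. Eynard, Integrability of $\mathcal W(\mathfrak{sl}_d)$-symmetric Toda conformal field theories I: Quantum geometry, arXiv:1801.03433.
\bibitem{BW} Yu. Berest, G. Wilson, Automorphisms and ideals of the Weyl algebra, Math. Ann. 318 (2000) 127--147.
\bibitem{BEMP} M. Berg\`ere, B. Eynard, O. Marchal, A. Prats-Ferrer, Loop equations and topological recursion for the arbitrary-$\beta$ two-matrix model, arXiv:1106.0332.
\bibitem{CH} R. C. Cannings, M. P. Holland, Right ideals of rings of differential operators, J. Algebra 167 (1994) 116--141.
\bibitem{CEM} L. Chekhov, B. Eynard, O. Marchal, Topological expansion of the Bethe ansatz, and quantum algebraic geometry, arXiv:0911.1664.
\bibitem{D} J. Dixmier, Sur les alg\`ebres de Weyl, Bull. Soc. Math. France 96 (1968) 209--242.
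\bibitem{EG} P. Etingof, V. Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, Invent. Math. 147 (2002) 243--348.
\bibitem{EM} B. Eynard, O. Marchal, Topological expansion of the Bethe ansatz, and non-commutative algebraic geometry, arXiv:0809.3367.
\bibitem{EO} B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, Commun. Number Theory Phys. 1 (2007) 347--452.
\bibitem{GR} D. Gaiotto, M. Rap\v c\'ak, Miura operators, degenerate fields and the M2-M5 intersection, arXiv:2012.04118.
\bibitem{HR} M. Halln\"as, S. Ruijsenaars, Kernel functions and B\"acklund transformations for relativistic Calogero--Moser and Toda systems, arXiv:1206.3786.
\bibitem{Ho} A. Hock, Symplectic (non-)invariance of the free energy in topological recursion, Commun. Math. Phys. 406 (2025) 192.
\bibitem{H} L. H\"ormander, Fourier integral operators I, Acta Math. 127 (1971) 79--183.
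\bibitem{Me} M. L. Mehta, Random Matrices, 3rd ed., Elsevier, 2004.
\bibitem{MTV} E. Mukhin, V. Tarasov, A. Varchenko, Bispectral and $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities, arXiv:math/0510364.
\bibitem{TV} V. Tarasov, A. Varchenko, Identities for hypergeometric integrals of different dimensions, arXiv:math/0305224.
\bibitem{W} G. Wilson, Collisions of Calogero--Moser particles and an adelic Grassmannian, Invent. Math. 133 (1998) 1--41.
\end{thebibliography}

\end{document}
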